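\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem*{Thmuncount}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{unremark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ap}{A_{\alpha}^{\psi}}
\newcommand{\AMp}{AM_{\alpha}^{\psi}}
\newcommand{\Lp}{L_{\alpha}^{\psi}}
\newcommand{\Mp}{M_{\alpha}^{\psi}}

\begin{document}

\title[Small Bergman-Orlicz and Hardy-Orlicz spaces]{An elementary approach to small Bergman-Orlicz and Hardy-Orlicz spaces, and to their composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charpentier proved that the $\Delta^2$--condition characterizes the Bergman-Orlicz spaces of the ball which are growth spaces, as well as those on which all composition operators are order bounded or, in dimension at least two, bounded. We give a short self-contained proof, in which the necessity of the condition is read off the norms of three explicit sequences of polynomials. One of these sequences also yields his second theorem, on compactness, weak compactness and order boundedness, without any Carleson embedding theorem.
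\end{abstract}

\maketitle

\section{Introduction and basic definitions}

Bergman-Orlicz and Hardy-Orlicz spaces fill the gap between $H^\infty$ and the classical Bergman and Hardy spaces. Their composition operators $C_\phi:f\mapsto f\circ\phi$ were studied by Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza on the disc (see \cite{LLQR}), and by Charpentier on the unit ball $\B_N$ of $\C^N$ \cite{Ch11,Ch13}. When $N>1$, the classical spaces carry unbounded composition operators, a standard example being given by
\begin{equation}\label{symbol}
\varphi(z)=(\pi(z),0,\ldots,0),\qquad \pi(z)=N^{N/2}z_1z_2\cdots z_N .
\end{equation}
In \cite{Ch}, Charpentier found exactly how close to $H^\infty$ a Bergman-Orlicz space must be for this phenomenon to disappear. The purpose of this paper is to prove the two main theorems of \cite{Ch} by elementary means.

We first fix the definitions. An \emph{Orlicz function} is a continuous, strictly convex function $\psi:[0,\infty)\to[0,\infty)$ with $\psi(0)=0$ and $\psi(x)/x\to\infty$ as $x\to\infty$. It satisfies the \emph{$\Delta^2$--condition}, written $\psi\in\Delta^2$, if $\psi(x)^2\le\psi(Cx)$ for some $C>0$ and all large $x$. For $\alpha>-1$, let $v_\alpha$ be the probability measure on $\B_N$ with density proportional to $(1-|z|^2)^\alpha$, and let $v_{-1}$ be the rotation-invariant probability measure on the sphere $\Sp_N$. The Orlicz space $\Lp$ (resp. the Morse-Transue space $\Mp$) consists of the measurable $f$ such that $\int\psi(a|f|)\,dv_\alpha<\infty$ for some (resp. all) $a>0$. Both are normed by
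\[
\|f\|=\inf\Big\{C>0:\ \int\psi(|f|/C)\,dv_\alpha\le1\Big\}.
\]
For $\alpha>-1$, the holomorphic functions in $\Lp$ form the \emph{Bergman-Orlicz space} $\Ap(\B_N)$, and those in $\Mp$ form its subspace $\AMp(\B_N)$. The \emph{Hardy-Orlicz space} $H^\psi(\B_N)=A_{-1}^\psi(\B_N)$ consists of the holomorphic $f$ for which $\sup_{r<1}\|f_r\|$ is finite, where $f_r(z)=f(rz)$. As usual, such an $f$ is identified with its radial limit, whose norm in $L^\psi_{-1}$ equals this supremum \cite[Section 1.3]{Ch11}. All these spaces are Banach spaces.

A \emph{weight} is a continuous function $w>0$ on $\B_N$. The \emph{growth space} $H_w^\infty(\B_N)$ is the Banach space of holomorphic $f$ with $\|f\|_w=\sup w|f|<\infty$. For $\gamma>0$ we put
\[
w^{\psi,\gamma}(z)=1\big/\psi^{-1}\big((1-|z|)^{-\gamma}\big),\qquad w^\psi=w^{\psi,1}.
\]
Finally, $C_\phi$ is \emph{order bounded} into $\Lp$ (resp. $\Mp$) if it maps $\Ap(\B_N)$ into itself and has a \emph{majorant} in that space, that is, a function $G$ such that $|f\circ\phi|\le\|f\|\,G$ almost everywhere, for each $f\in\Ap(\B_N)$.

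Here are the two results. The first is proved below with all the assertions of \cite[Theorem 3.20]{Ch}; see Theorem \ref{main1}.

\begin{Thmuncount}[Charpentier]
For $M\ge1$, $N>1$ and $\alpha>-1$, each of the following is equivalent to $\psi\in\Delta^2$:
\begin{enumerate}
\item $\Ap(\B_M)=H^\infty_{w^\psi}(\B_M)$;
\item all composition operators on $\Ap(\B_M)$ are order bounded into $\Lp$;
\item all composition operators on $\Ap(\B_N)$ are bounded;
\item $C_\varphi$ is bounded on $\Ap(\B_N)$.
\end{enumerate}
\end{Thmuncount}

The second is \cite[Theorem 3.23]{Ch}, which extends \cite[Theorem 3.24]{LLQR}; see Theorem \ref{main2}.

\begin{Thmuncount}[Charpentier]
If $\alpha\ge-1$ and $\psi\in\Delta^2$, then compactness, weak compactness and order boundedness into $\Mp$ are equivalent for composition operators on $\Ap(\B_N)$.
\end{Thmuncount}

To our knowledge, the only proofs available in this generality are those of \cite{Ch}. For the first theorem they use sharp estimates of point evaluations, associated weights \cite{BBT}, a theorem of Abakumov and Doubtsov \cite{AD} built on Aleksandrov--Ryll--Wojtaszczyk polynomials, an estimate of the pull-back measure of $\varphi$ \cite{Ah,MS}, and the description of $\Ap$ as a bidual. For the second they use the Carleson embedding theorems of \cite{Ch11,Ch13}, weak Orlicz spaces, and the weak compactness criterion of \cite{LLQRweak}, which rests on the theory of $M$--ideals.

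None of these results is needed here. The $\Delta^2$--condition says that $\psi^{-1}(n^s)$ and $\psi^{-1}(n^t)$ are comparable for two different exponents $s$ and $t$. By Jensen's inequality, the Orlicz norms of our test polynomials are controlled by such quantities, and the exponents come from the $L^2$ norms of monomials. Each assertion of the first theorem compares two polynomials with different exponents, and so forces $\psi\in\Delta^2$. In the opposite direction we keep the short argument of \cite{Ch}, except that a direct lattice construction replaces the theorem of \cite{AD}. Other borrowed ideas are credited where they occur.

Section 2 contains the estimates on the spaces. Section 3 applies them to composition operators and proves both theorems.

\begin{notation}
Throughout, $\psi$ is an Orlicz function and
\[
u=\psi^{-1},\qquad W(z)=u\Big(\frac1{1-|z|}\Big)=\frac1{w^\psi(z)},
\]
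with $W=+\infty$ on $\Sp_N$. When $\alpha=-1$, a self-map $\phi$ is replaced by its radial limit in integrals and in statements holding almost everywhere. The constants in $\lesssim$ and $\approx$ may depend on $\psi$, $\phi$, the dimension and the fixed exponents, but not on points, test functions or indices. Unless otherwise stated, $N\ge1$ and $\alpha\ge-1$.
\end{notation}

\section{Estimates in Bergman-Orlicz and Hardy-Orlicz spaces}

\subsection{Orlicz functions}

Convexity of $\psi$ gives the following inequalities, which we use freely:
\begin{equation}\label{convex}
\psi(tx)\le t\,\psi(x)\quad(0\le t\le1),\qquad u(Ky)\le K\,u(y)\quad(K\ge1).
\end{equation}
We begin with a form of a classical fact (compare \cite[Proposition 2.1]{Ch}).

\begin{lemma}\label{gap}
The following are equivalent:
\begin{enumerate}
\item $\psi\in\Delta^2$;
\item for all $s,t>0$, we have $u(y^s)\approx u(y^t)$ for $y\ge1$;
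\item for some $s>t>0$, we have $u(n^s)\lesssim u(n^t)$ for integers $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b>1$, let $P(b)$ be the statement that $u(y^b)\lesssim u(y)$ on $[1,\infty)$. It implies $P(b^2)$, and $P(b')$ for $1<b'<b$. So it holds for one $b$ if and only if it holds for all $b$, which is (2). The substitution $y=\psi(x)$ shows that (1) is $P(2)$. Finally, (3) is equivalent to $P(s/t)$, since by \eqref{convex} rounding $y\geq1$ up to an integer changes $u(y^s)$ and $u(y^t)$ by bounded factors.
\end{proof}

As $xy\le\max(x,y)^2$, we deduce that for $\psi\in\Delta^2$,
\begin{equation}\label{product}
u(xy)\lesssim u(x)+u(y),\qquad x,y\ge1 .
\end{equation}

The upper bound in the next lemma is known; see \cite[Lemma 3.9]{LLQR}.

\begin{lemma}\label{jensen}
If $|g|\le1$ and $m=\int|g|\,dv_\alpha>0$, then
\[
\frac{\int|g|^2\,dv_\alpha}{m}\cdot\frac1{u(1/m)}\le\|g\|\le\frac1{u(1/m)} .
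\]
\end{lemma}

\begin{proof}
By \eqref{convex}, $\psi(u(1/m)|g|)\le|g|/m$, and integrating gives the upper bound. For the lower bound, apply Jensen's inequality to the probability measure $|g|\,dv_\alpha/m$:
\[
1\ge\int\psi\Big(\frac{|g|}{\|g\|}\Big)|g|\,dv_\alpha\ge m\,\psi\Big(\frac{\int|g|^2\,dv_\alpha}{m\|g\|}\Big).\qedhere
\]
\end{proof}

\subsection{Three sequences of polynomials}

The monomials are orthogonal in $L^2(v_\alpha)$, and for every multi-index $\beta$,
\begin{equation}\label{monomial}
\int|z^\beta|^2\,dv_\alpha=\frac{\beta!\,\Gamma(N+\alpha+1)}{\Gamma(N+|\beta|+\alpha+1)}
\end{equation}
(see \cite[Lemma 1.11]{Zhu}). We shall test with powers of $z_1$, with powers of $\pi$, and with the Fej\'er-type polynomials
\[
p_{n,\zeta}(z)=\Big(\frac1n\sum_{k=n+1}^{2n}\langle z,\zeta\rangle^k\Big)^2,\qquad n\ge1,\ \zeta\in\Sp_N .
\]
The arithmetic-geometric mean inequality gives $|\pi(z)|\le|z|^N$. Since $p_{n,\zeta}$ is a convex combination of powers $\langle z,\zeta\rangle^k$ with $k\le4n$, for $|z|\le1$ and $0\le r\le1$ we have
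\begin{equation}\label{peak}
|p_{n,\zeta}(z)|\le1,\qquad|1-p_{n,\zeta}(z)|\le4n|z-\zeta|,\qquad p_{n,\zeta}(r\zeta)\ge r^{4n}.
\end{equation}
By rotation invariance, the norm $\rho_n=\|p_{n,\zeta}\|$ does not depend on $\zeta$.

\begin{proposition}\label{norms}
For every Orlicz function,
\[
\|z_1^{2n}\|\approx\frac1{u(n^{N+\alpha})},\qquad
\|\pi^{2n}\|\approx\frac1{u(n^{\alpha+(N+1)/2})},\qquad
\rho_n\lesssim\frac1{u(n^{N+\alpha+1})}.
\]
Moreover $\int|p_{n,\zeta}|\,dv_\alpha\le1/n$ and $\rho_n\le1/u(n)$.
\end{proposition}

\begin{proof}
By \eqref{monomial} and Stirling's formula,
\[
\int|z_1|^{2n}dv_\alpha\approx n^{-N-\alpha},\qquad
\int|\pi|^{2n}dv_\alpha\approx\frac{N^{Nn}(n!)^N}{(Nn)!}\,n^{-N-\alpha}\approx n^{-\alpha-(N+1)/2}.
\]
Doubling $n$ changes these integrals by bounded factors, so Lemma \ref{jensen} gives the first two estimates. By orthogonality,
\[
\int|p_{n,\zeta}|\,dv_\alpha=\frac1{n^2}\sum_{k=n+1}^{2n}\int|z_1|^{2k}dv_\alpha\le\frac1n\int|z_1|^{2n}dv_\alpha .
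\]
The last expression is at most $1/n$ and is $\lesssim n^{-N-\alpha-1}$. We conclude by Lemma \ref{jensen} again.
\end{proof}

\subsection{Growth of functions in small spaces}

Let $\alpha>-1$, let $f$ be holomorphic and put $I(f)=\int\psi(|f|)\,dv_\alpha$. On the Euclidean ball of centre $z$ and radius $(1-|z|)/2$, the density of $v_\alpha$ is comparable to $(1-|z|)^\alpha$. The mean value property on this ball and Jensen's inequality give
\begin{equation}\label{mean}
\psi(|f(z)|)\le K\,I(f)\,(1-|z|)^{-q},\qquad q=2N+\alpha,
\end{equation}
with $K=K(N,\alpha)\ge1$. In particular, point evaluations are continuous on $\Ap(\B_N)$. This crude bound suffices for the following version of the estimates in \cite[Section 2.2]{Ch}.

\begin{proposition}\label{growth}
Assume that $\psi\in\Delta^2$.
\begin{enumerate}
\item For $\alpha\ge-1$ and $f\in\Ap(\B_N)$, we have $|f|\lesssim\|f\|\,W$.
\item For $\alpha>-1$, $f\in\AMp(\B_N)$ and $\varepsilon>0$, there is a constant $K_\varepsilon$ such that $|f|\le K_\varepsilon+\varepsilon W$.
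\item For $\alpha>-1$, we have $W\in\Lp$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\alpha>-1$ and $I(f)<\infty$. By \eqref{mean} and Lemma \ref{gap},
\[
|f(z)|\le u\big(I(f)^2\big)+u\big(K^2(1-|z|)^{-2q}\big)\le u\big(I(f)^2\big)+CW(z),
\]
with $C$ independent of $f$. If $\|f\|\le1$, then $u(I(f)^2)\le u(1)\le W$, which gives (1). Applying the same inequality to $Cf/\varepsilon$ gives (2). The case $\alpha=-1$ of (1) follows from the case $\alpha=0$, because polar coordinates show that $H^\psi$ embeds contractively in $A_0^\psi$.

For (3), take $t=(\alpha+1)/2$. By Lemma \ref{gap}, $\psi(W(z)/C')\le(1-|z|)^{-t}$ for some $C'$, and the right-hand side is $v_\alpha$--integrable.
\end{proof}

The next statement is needed only for the implication (1)$\Rightarrow$(4) of Theorem \ref{main1}. It is a special case of \cite[Theorem 1.3]{AD}. As there, and in the earlier work \cite{Al86,RU}, we split a series into sparse subseries so that one term dominates at each point. Our terms are dilated reproducing kernels of the Fock space, which allows the splitting to be done in a single step.

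\begin{proposition}\label{family}
For every Orlicz function, there are finitely many holomorphic functions $f_1,\ldots,f_d$ on $\B_N$ with $|f_1|+\cdots+|f_d|\approx W$.
\end{proposition}

\begin{proof}
Let $\Lambda=(\Z+i\Z)^N$ and $t_k=\psi(2^k)$ for $k\in\Z$, so that $t_{k+1}\ge2t_k$. For $(k,\lambda)\in\Z\times\Lambda$, set
\[
g_{k,\lambda}(z)=2^k\exp\big(-t_k+2\sqrt{t_k}\,\langle z,\lambda\rangle-|\lambda|^2\big).
\]
Then
\[
|g_{k,\lambda}(z)|=2^k\,e^{-t_k(1-|z|^2)}\,e^{-|\sqrt{t_k}\,z-\lambda|^2}.
\]
Given $z\in\B_N$, define $m$ by $t_m\le(1-|z|^2)^{-1}<t_{m+1}$, so that $2^m\approx W(z)$. For each $k$, choose $\lambda_k\in\Lambda$ with $|\sqrt{t_k}\,z-\lambda_k|^2\le N/2$. Then
\[
|g_{m,\lambda_m}(z)|\ge\delta\,2^m,\qquad\delta=e^{-1-N/2}.
\]
Write an arbitrary index as $k=m+j$, $\lambda=\lambda_k+\mu$. We have $|\mu|^2\le2|\sqrt{t_k}\,z-\lambda|^2+N$, and $t_k(1-|z|^2)\ge2^{j-1}$ if $j\ge1$. Hence
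\[
|g_{k,\lambda}(z)|\le2^m c_{j,\mu},\qquad
c_{j,\mu}=e^{(N-|\mu|^2)/2}\times
\begin{cases}2^j&\text{if }j\le0,\\ 2^j\exp(-2^{j-1})&\text{if }j\ge1.\end{cases}
\]
The family $(c_{j,\mu})$ is summable and independent of $z$. Fix an integer $L\ge1$ such that its sum over $|j|+|\mu|\ge L$ is at most $\delta/2$.

Let $f_1,\ldots,f_d$ be the sums of the $g_{k,\lambda}$ over the $d=L^{2N+1}$ cosets of $L(\Z\times\Lambda)$. Since $\sum|g_{k,\lambda}|\lesssim W$, these functions are holomorphic by Montel's theorem, and $\sum|f_i|\lesssim W$. Any other index in the coset of $(m,\lambda_m)$ has either $|j|\ge L$, or $j=0$ and $|\mu|\ge L$. The function attached to this coset therefore has modulus at least $\delta2^{m-1}\approx W(z)$ at $z$.
\end{proof}

\section{Consequences for composition operators}

\subsection{Preliminary lemmas}

In this paragraph $\psi$ is arbitrary and $\phi$ is a holomorphic self-map of $\B_N$. The first lemma is the case $\gamma=1$ of \cite[Lemma 3.6]{Ch}.

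\begin{lemma}\label{harnack}
On $\B_N$ we have $W\circ\phi\lesssim W$.
\end{lemma}

\begin{proof}
Write $z=r\zeta$ and $\phi(z)=|\phi(z)|\eta$ with $r=|z|$ and $\zeta,\eta\in\Sp_N$. Harnack's inequality for the positive harmonic function $\lambda\mapsto1-\operatorname{Re}\langle\phi(\lambda\zeta),\eta\rangle$ on the disc gives $1-|\phi(z)|\ge\frac12(1-|\phi(0)|)(1-r)$. Now use \eqref{convex}.
\end{proof}

\begin{lemma}\label{majorant}
If $G$ is a majorant of $C_\phi$, then $|\phi|^{4n}\le\rho_nG$ almost everywhere, for all $n\ge1$.
\end{lemma}

\begin{proof}
Outside a null set, $|p_{n,\zeta}(\phi(z))|\le\rho_nG(z)$ for all $\zeta$ in a countable dense subset of $\Sp_N$, hence for all $\zeta$ by continuity. Choose $\zeta$ with $\phi(z)=|\phi(z)|\zeta$ and apply \eqref{peak}.
\end{proof}

\subsection{The characterization of small Bergman-Orlicz spaces}

\begin{theorem}\label{main1}
Let $M\ge1$, $N>1$, $\alpha>-1$ and $\gamma>0$. For an Orlicz function $\psi$, the following are equivalent:
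\begin{enumerate}
\item $\psi\in\Delta^2$;
\item $\Ap(\B_M)=H^\infty_{w^{\psi,\gamma}}(\B_M)$, with equivalent norms;
\item $\Ap(\B_M)=H^\infty_{w^{\psi}}(\B_M)$, with equivalent norms;
\item some finite family $f_1,\ldots,f_d\in\Ap(\B_M)$ satisfies $|f|\le|f_1|+\cdots+|f_d|$ on $\B_M$ for all $f$ in the unit ball of $\Ap(\B_M)$;
\item all composition operators on $\Ap(\B_M)$ are order bounded into $\Lp$;
\item all composition operators on $\Ap(\B_N)$ are bounded;
\item all composition operators on $\AMp(\B_N)$ are bounded;
\item $C_\varphi$ is bounded on $\Ap(\B_N)$, where $\varphi$ is given by \eqref{symbol};
\item $\Ap(\B_M)=H_w^\infty(\B_M)$ as sets, for some weight $w$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(1) implies all the other assertions.} In any dimension, Proposition \ref{growth} gives $|f|\lesssim\|f\|W$ and $W\in\Lp$. Hence $\|f\|\approx\sup|f|/W$ for holomorphic $f$, which is (3) and implies (9). Lemma \ref{gap} gives $w^{\psi,\gamma}\approx w^\psi$, whence (2). Suitable multiples of the functions of Proposition \ref{family} satisfy (4). By Lemma \ref{harnack}, $|f\circ\phi|\lesssim\|f\|W$, whence (5), (6) and (8).

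For (7), it remains to see that $C_\phi$ preserves $\AMp$. If $f\in\AMp$, then $|f\circ\phi|\le K_\varepsilon+C\varepsilon W$ by Proposition \ref{growth} and Lemma \ref{harnack}, with $C$ independent of $\varepsilon$. Thus, for any $a>0$,
\[
\psi(a|f\circ\phi|)\le\psi(2aK_\varepsilon)+\psi(2aC\varepsilon W),
\]
which is integrable when $\varepsilon$ is small enough.

\smallskip
\emph{Each of (6), (7), (8) implies (1).} In each case $C_\varphi$ is bounded on the polynomials, so $\|\pi^{2n}\|\lesssim\|z_1^{2n}\|$. By Proposition \ref{norms},
\[
u(n^{N+\alpha})\lesssim u(n^{\alpha+(N+1)/2}).
\]
Since $N>1$, we have $N+\alpha>\alpha+(N+1)/2>0$, and Lemma \ref{gap} gives (1).

\smallskip
\emph{Each of (2), (3), (4), (5), (9) implies (1).} We work on $\B_M$, and claim that
\begin{equation}\label{compare}
\|z_1^{4n}\|\lesssim\rho_n .
\end{equation}
Under (4) or (5), the identity operator has a majorant $G\in\Lp$. Then $|z_1|^{4n}\le\rho_nG$ almost everywhere by Lemma \ref{majorant}, and \eqref{compare} follows. Under (9), which contains (2) and (3), the two norms are equivalent by the closed graph theorem. For $z=|z|\zeta$, \eqref{peak} then gives
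\[
|z_1|^{4n}w(z)\le|p_{n,\zeta}(z)|\,w(z)\le\|p_{n,\zeta}\|_w\lesssim\rho_n,
\]
and \eqref{compare} follows again. By Proposition \ref{norms}, \eqref{compare} implies
\[
u(n^{M+\alpha+1})\lesssim u(n^{M+\alpha}).
\]
Since $M+\alpha>0$, Lemma \ref{gap} gives (1).
\end{proof}

\begin{unremark}
1) In \cite{Ch}, $\gamma=N+\alpha+1$, and (9) is noted for weights which are radial and essential. The proof above needs no such restriction.

2) Testing $C_\varphi$ on powers of $z_1$ is a classical way of seeing that it is unbounded on $H^2(\B_N)$; see \cite{CM} for this example. Lemma \ref{jensen} is what carries the test over to Orlicz norms.
\end{unremark}

\subsection{Compactness, weak compactness and order boundedness}

We need one more consequence of convexity.

\begin{lemma}\label{cube}
For $x_1,\ldots,x_m\in[0,1]$, we have
\[
\psi\Big(\sum_{k=1}^m2^kx_k\Big)\le\sum_{k=1}^m\psi(2^{k+1})\,x_k .
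\]
\end{lemma}

\begin{proof}
The left side is convex on $[0,1]^m$ and the right side is linear, so it suffices to check the vertices. The origin is trivial. At any other vertex, $\sum2^kx_k\le2^{l+1}$, where $l$ is the last index with $x_l=1$.
\end{proof}

We also use the classical fact that every weakly compact operator $S$ from $c_0$ to a Banach space is compact \cite[Theorem 2.4.10]{AK}. (Its adjoint is weakly compact with values in $\ell^1$, hence compact by Schur's theorem.) In particular $\|Se_k\|\to0$, where $(e_k)$ is the unit vector basis.

The idea of testing weak compactness on $c_0$ comes from \cite{LLQRweak}. The covering and dominated convergence arguments below follow \cite{LLQR} and \cite{Ch}.

\begin{theorem}\label{main2}
Let $N\ge1$, $\alpha\ge-1$ and $\psi\in\Delta^2$. For a holomorphic self-map $\phi$ of $\B_N$, the following are equivalent:
\begin{enumerate}
\item $C_\phi$ is a compact operator on $\Ap(\B_N)$;
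\item $C_\phi$ is order bounded into $\Mp$;
\item $C_\phi$ is a weakly compact operator on $\Ap(\B_N)$;
\item $W\circ\phi\in\Mp$ (in particular, $|\phi|<1$ almost everywhere).
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(3) is trivial.

\smallskip
(2)$\Rightarrow$(4). Let $G\in\Mp$ be a majorant. By Lemma \ref{majorant} and Proposition \ref{norms}, almost everywhere we have $u(n)|\phi|^{4n}\le G$ for all $n$. This forces $|\phi|<1$ almost everywhere. At a point where $h=1-|\phi|\le1/2$, take $n=\lceil1/h\rceil$. Then $u(n)\ge W\circ\phi$ and $|\phi|^{4n}\ge(1-h)^{8/h}\ge4^{-8}$. Hence $W\circ\phi\le u(2)+4^8G$ almost everywhere.

\smallskip
(4)$\Rightarrow$(1) and (2). By Fatou's lemma, applied on each sphere if $\alpha=-1$, closed balls of $\Ap$ are closed under locally uniform convergence. Let $\|f\|\le1$. By Proposition \ref{growth}, there is a constant $C$ such that
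\[
|f_r\circ\phi|\le G:=C\,W\circ\phi,\qquad 0<r\le1,
\]
almost everywhere. For $r<1$ the function $f_r\circ\phi$ is bounded, so it belongs to $\Ap$ and has norm at most $\|G\|$. Letting $r\to1$, we get $f\circ\phi\in\Ap$. When $\alpha=-1$, its radial limit is $f$ composed with the radial limit of $\phi$, because the latter lies in $\B_N$ almost everywhere. Thus $G$ is a majorant, and (2) holds.

Now let $(f_j)$ be a sequence in the unit ball. By Proposition \ref{growth} and Montel's theorem, we may assume that it converges locally uniformly to some $f$ in the unit ball. Then $(f_j-f)\circ\phi\to0$ almost everywhere, with modulus at most $2G$. By dominated convergence, $\int\psi(a|(f_j-f)\circ\phi|)\,dv_\alpha\to0$ for every $a>0$. Hence $C_\phi f_j\to C_\phi f$ in norm, which proves (1).

\smallskip
(3)$\Rightarrow$(4). For $k\ge1$, put $n_k=2^k\lceil\psi(2^{k+1})\rceil$. By \eqref{convex} and \eqref{product}, $u(n_k)\lesssim2^k$. By continuity and compactness, we can choose $g_k$ among the polynomials $p_{n_k,\zeta}$, $\zeta\in\Sp_N$, so that $\|g_k\circ\phi\|$ is maximal. For any finite sequence of scalars with $|a_k|\le1$, Lemma \ref{cube} and Proposition \ref{norms} give
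\[
\int\psi\Big(\Big|\sum_ka_k2^kg_k\Big|\Big)dv_\alpha\le\sum_k\frac{\psi(2^{k+1})}{n_k}\le1 .
\]
So $Te_k=2^kg_k$ defines a bounded operator $T:c_0\to\Ap$. Since $C_\phi T$ is weakly compact, $\|C_\phi Te_k\|\to0$, that is,
\begin{equation}\label{small}
2^k\max_{\zeta\in\Sp_N}\|p_{n_k,\zeta}\circ\phi\|\longrightarrow0 .
\end{equation}

Consider the decreasing sets $E_k=\{1-|\phi|<1/(16n_k)\}$. Cover $\Sp_N$ by $O(n_k^{2N})$ Euclidean balls of radius $1/(16n_k)$ centred on $\Sp_N$. At each point of $E_k$, the value of $\phi$ is within $1/(8n_k)$ of one of the centres $\zeta$, and then $|p_{n_k,\zeta}\circ\phi|\ge1/2$ there by \eqref{peak}. Given $b>0$, \eqref{small} shows that for large $k$ and all $\zeta$,
\[
\int\psi\big(b\,2^{k+1}|p_{n_k,\zeta}\circ\phi|\big)\,dv_\alpha\le1 .
\]
By Markov's inequality, we obtain, for every $b>0$,
\begin{equation}\label{tail}
v_\alpha(E_k)\lesssim\frac{n_k^{2N}}{\psi(b\,2^k)}\qquad\text{for all large }k .
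\end{equation}

On $E_k\setminus E_{k+1}$ we have $W\circ\phi\le u(16n_{k+1})\le C2^k$, and $W\circ\phi$ is bounded outside $E_1$. Fix $a>0$ and put $y_k=\lceil\psi(aC2^k)\rceil$. By \eqref{product}, there is $b>0$ such that $u(n_k^{2N+1}y_k)\le b\,2^k$ for all $k$. For this $b$, \eqref{tail} gives $y_k\,v_\alpha(E_k)\lesssim1/n_k\le2^{-k}$ for large $k$. Hence $\bigcap_kE_k$ is a null set, and
\[
\int_{E_1}\psi(a\,W\circ\phi)\,dv_\alpha\le\sum_ky_k\,v_\alpha(E_k)<\infty .
\]
As $a$ is arbitrary, (4) holds.
\end{proof}

\begin{unremark}
For $\alpha=-1$ we have not assumed that $C_\phi$ is automatically bounded. According to the third remark after \cite[Theorem 3.20]{Ch}, which quotes \cite[Theorem 3.7]{Ch11}, all composition operators on $H^\psi(\B_N)$ are bounded when $\psi\in\Delta^2$. This fails for $N>1$. Indeed, let $\theta$ be a non-constant inner function on $\B_N$ \cite{Al82} and let $\phi=(\theta,0,\ldots,0)$. Then $\|C_\phi z_1^{2n}\|=\|\theta^{2n}\|=1/u(1)$, whereas $\|z_1^{2n}\|\approx1/u(n^{N-1})\to0$ by Proposition \ref{norms}. So $C_\phi$ is unbounded on $H^\psi(\B_N)$ for every $\psi$. The two main theorems of \cite{Ch} are unaffected, as the proofs above show.
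\end{unremark}

\end{document}
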